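\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}^+}
\journal{~}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of Pointwise Boundary Differentiability for Fully Nonlinear Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu, Lian and Zhang proved that functions in the Pucci class are differentiable at corner points and at flat points of the boundary, under pointwise conditions on the domain and the data. We derive both theorems, with unchanged hypotheses, from one inequality between consecutive scales. The inequality comes from a single comparison with an explicit barrier. The only results quoted are the Alexandrov--Bakel'man--Pucci estimate and the interior Harnack inequality, and each is used once.
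\end{abstract}
\end{frontmatter}

\section{Introduction}\label{S1}

This note concerns the behavior at one boundary point $0\in\partial\Omega$ of viscosity solutions of
\begin{equation}\label{eq}
\left\{\begin{aligned}
&u\in S^*(\lambda,\Lambda,f)&&\mbox{in}~~\Omega\cap B_1;\\
&u=g&&\mbox{on}~~\partial\Omega\cap B_1.
\end{aligned}\right.
\end{equation}
Here $\Omega\subset R^n$ is a bounded domain and $S^*$ is the Pucci class. Definitions are recalled in Section~\ref{S2}.

For linear equations, differentiability at the boundary is due to Li and Wang \cite{LW1,LW2} in convex domains and to Li and Zhang \cite{LZ} in $\gamma$-convex domains. Pointwise versions were given by Huang, Li and Wang \cite{HLW} and by Huang, Li and Zhang \cite{HLZ}. Kumar \cite{Ku} adapted the method of Li and Wang to right-hand sides in a Lorentz space. For the Pucci class, Wu, Lian and Zhang \cite[Theorems 1.1 and 1.4]{WLZ} obtained the two results below, the first for corner points and the second for flat points. Our purpose is to give a simpler proof of both.

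\begin{theorem}\label{corner}
Let $u$ solve \eqref{eq}, with $f\in L^n(\Omega\cap B_1)$ and with $g$ differentiable at $0$. Assume the exterior $C^1$ condition at $0$, and assume that $K\cap B_1\subset\Omega^c\cap R^n_+$ for some cone $K$ with vertex $0$. Then
\[
u(x)=g(0)+\nabla g(0)\cdot x+o(|x|)\quad\mbox{as}~x\to0.
\]
\end{theorem}

\begin{theorem}\label{flat}
Let $u$ solve \eqref{eq}, with $f\in C^{-1,\mathrm{Dini}}(0)$ and $g\in C^{1,\mathrm{Dini}}(0)$. Assume the exterior $C^{1,\mathrm{Dini}}$ condition and the interior $C^1$ condition at $0$. Then, for some $a\in R$,
\[
u(x)=g(0)+\nabla g(0)\cdot x+ax_n+o(|x|)\quad\mbox{as}~x\to0.
\]
\end{theorem}

\begin{remark}
The coordinates in both theorems are those of the exterior condition. A cone with vertex $0$ is a nonempty open convex set invariant under positive dilations.
\end{remark}

\begin{remark}
The proof in \cite{WLZ} first establishes Krylov's boundary $C^{1,\alpha}$ estimate \cite{Kr} and three lemmas of Hopf type. It then runs three separate inductions, which use auxiliary Dirichlet problems and, at a flat point, an alternative between two systems of recursions. Convergence of the slopes is finally proved by contradiction. The linear arguments in \cite{HLZ,Ku} also use auxiliary Dirichlet problems, together with a reduction to $u\ge0$ that relies on linearity. The proof below has one induction, and it needs no boundary regularity theorem, no existence theorem and no compactness argument.
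\end{remark}

The idea is as follows. At each scale we bound the rescaled solution from above by a plane $ax_n+\varepsilon$ with $a,\varepsilon\ge0$. We measure the plane by the single number $N=a+4\alpha\varepsilon$, where $\alpha=2n\Lambda/\lambda$. Let $\gamma\in[0,a]$ be the amount by which the slope could be lowered on a fixed ball around $e_n$. One comparison gives a plane at the next scale with
\[
N_{\rm next}\le N-c(\varepsilon+\gamma)+C\delta(1+N),
\]
where $\delta$ is the size of the data at the current scale. At a corner the ball lies outside the domain, so $\gamma=a$ and $N\to0$. At a flat point the numbers $\delta$ are summable, so $N$ converges and $\varepsilon,\gamma\to0$. If the limiting slope is positive, the solution therefore nearly touches the plane at an interior point, and the Harnack inequality keeps it close to the plane.

Several ingredients are borrowed. Comparison with planes at geometric scales goes back to Ladyzhenskaya and Ural'tseva \cite{LU}, and was developed for the present problem in \cite{LW1}. The radial barrier is classical. Its use for improving a slope follows Caffarelli's proof of Krylov's estimate (see \cite[Theorem 9.31]{GT}). Upper planes of nonnegative slope, for which only the exterior modulus has to be summed, appear in the Lipschitz estimate of Lian and Zhang \cite{LiZ} and in \cite[Lemma 4.1]{WLZ}; see \cite{Sa,TL} for other approaches to Lipschitz bounds. Showing that a solution must approach its best linear bound is the strategy of \cite[Lemma 11.17]{CS}. What we add is the combination of the barrier with its reflection in one comparison, and the resulting inequality for $N$, from which both theorems can be read off.

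Section~\ref{S2} contains the definitions and this inequality. Theorems~\ref{corner} and~\ref{flat} are deduced in Sections~\ref{S3} and~\ref{S4}.

\section{Preliminaries}\label{S2}

\subsection{Notations and notions}

We write $x=(x',x_n)$, $R^n_+=\{x_n>0\}$, $\Omega_r=\Omega\cap B_r$, $(\partial\Omega)_r=\partial\Omega\cap B_r$ and $t^\pm=\max(\pm t,0)$. The Pucci maximal operator is
\[
\M(M)=\sup\{\operatorname{tr}(AM):\lambda I\le A\le\Lambda I\}.
\]

\begin{definition}
Let $u$ be continuous and $f\in L^n$. We write $u\in\underline S(\lambda,\Lambda,-|f|)$ if
\[
\operatorname*{ess\,lim\,sup}_{y\to x}\big(\M(D^2\varphi(y))+|f(y)|\big)\ge0
\]
whenever $\varphi\in W^{2,n}_{\rm loc}$ and $u-\varphi$ has a local maximum at $x$. The class $S^*(\lambda,\Lambda,f)$ consists of those $u$ for which both $u$ and $-u$ have this property. A solution of \eqref{eq} is understood to be continuous on $\bar\Omega\cap B_1$.
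\end{definition}

Since $\M$ is subadditive, $\underline S(\lambda,\Lambda,-|f|)$ is preserved when we subtract a $C^2$ function $V$ with $\M(D^2V)\le0$.

A \emph{modulus} is a nonnegative nondecreasing function $\omega$ with $\omega(0+)=0$. It is a \emph{Dini} modulus if $\omega(r)/r$ is integrable near $0$.

\begin{definition}
The \emph{exterior $C^1$ condition} holds at $0$ if, in some orthonormal coordinates and for some modulus $\omega$, every $x\in\Omega$ near $0$ satisfies $x_n\ge-|x'|\omega(|x'|)$. It is the \emph{exterior $C^{1,\mathrm{Dini}}$ condition} if $\omega$ is Dini.

The \emph{interior $C^1$ condition} holds at $0$ if, in some orthonormal coordinates and for some modulus $\sigma$, every $x$ near $0$ with $x_n>|x'|\sigma(|x'|)$ belongs to $\Omega$.
\end{definition}

When both conditions hold, they have the same vector $e_n$. Indeed, if the interior condition had a different unit vector $\nu$, then $t(\nu-e_n)$ would lie both in $\Omega$ and in $\Omega^c$ for small $t>0$.

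\begin{definition}
The function $g$ is \emph{differentiable} at $0$ if, for some vector $\nabla g(0)$ and some modulus $\omega$,
\[
|g(x)-g(0)-\nabla g(0)\cdot x|\le|x|\omega(|x|)\quad\mbox{for}~x\in\partial\Omega~\mbox{near}~0.
\]
We write $g\in C^{1,\mathrm{Dini}}(0)$ if $\omega$ is Dini. We write $f\in C^{-1,\mathrm{Dini}}(0)$ if $\|f\|_{L^n(\Omega_r)}$ is bounded by a Dini modulus for small $r$.
\end{definition}

From now on we subtract $g(0)+\nabla g(0)\cdot x$ from $u$, and we let $\omega$ be the sum of the moduli of the exterior condition, of $g$ and of $f$. In Theorem~\ref{corner} the last of these is $\|f\|_{L^n(\Omega_r)}$. Then, for all small $r$,
\begin{equation}\label{H}
x_n\ge-r\omega(r)~\mbox{in}~\Omega_r,\quad
|u|\le r\omega(r)~\mbox{on}~(\partial\Omega)_r,\quad
\|f\|_{L^n(\Omega_r)}\le\omega(r).
\end{equation}
In Theorem~\ref{flat}, $\omega$ is Dini. All hypotheses are unchanged when $u$ is replaced by $-u$.

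\subsection{Basic lemmas}

We quote two standard facts. The first is the Alexandrov--Bakel'man--Pucci estimate \cite[Proposition 3.3]{CCKS}, applied in each component of $G$.

\begin{lemma}\label{ABP}
If $G$ is bounded and open, $v\in C(\bar G)$ and $v\in\underline S(\lambda,\Lambda,-|f|)$ in $G$, then
\[
\sup_Gv\le\sup_{\partial G}v^++C(n,\lambda,\Lambda)\operatorname{diam}(G)\|f\|_{L^n(G)}.
\]
\end{lemma}

The second is the interior Harnack inequality of Krylov and Safonov, in the form obtained from a chain of balls. See \cite[Theorem 4.3]{CC}, and \cite{KS1,KS2} for $L^n$-viscosity solutions.

\begin{lemma}\label{Har}
If $G$ is a bounded domain, $E\subset G$ is compact, and $w\ge0$ belongs to $S^*(\lambda,\Lambda,f)$ in $G$, then
\[
\sup_Ew\le C(n,\lambda,\Lambda,E,G)\Big(\inf_Ew+\|f\|_{L^n(G)}\Big).
\]
\end{lemma}

Fix $0<\rho\le1/2$, let $D$ be the closed ball of radius $\rho$ centered at $e_n$, and set
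\[
\alpha=\frac{2n\Lambda}{\lambda}\ge2,\qquad
\eta=\frac1{16\alpha},\qquad
\mu=\frac{\rho^{\alpha+1}}{\alpha},\qquad
\Phi(x)=1-|x+e_n|^{-\alpha}.
\]

\begin{lemma}\label{bar}
The function $\Phi$ has the following properties.
\begin{enumerate}
\item[(a)] $\M(D^2\Phi)\le0$ away from $-e_n$.
\item[(b)] $\Phi\ge0$ where $|x+e_n|\ge1$, and $\Phi\ge1/2$ where $|x+e_n|\ge3/2$.
\item[(c)] $\mu\Phi\ge-x_n^-$ where $|x+e_n|\ge\rho$.
\item[(d)] $\Phi\le\alpha x_n+\eta/8$ in $B_{2\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\M(D^2\Phi)=\alpha|x+e_n|^{-\alpha-2}\big((n-1)\Lambda-(\alpha+1)\lambda\big)$, which gives (a). Part (b) follows from $\alpha\ge2$. In (c), $|x+e_n|\ge s:=\max(\rho,1-x_n^-)$, and the mean value theorem gives $s^{-\alpha}-1\le(1-s)/\mu\le x_n^-/\mu$. For (d), convexity of $t\mapsto(1+t)^{-\alpha/2}$ gives
\[
\Phi(x)=1-(1+2x_n+|x|^2)^{-\alpha/2}\le\alpha x_n+\alpha|x|^2/2,
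\]
and $2\alpha\eta^2=\eta/8$.
\end{proof}

Next we rescale. For a small $r_0>0$ and $k\ge0$, put $r_k=\eta^kr_0$ and
\[
\Omega^k=\frac{\Omega}{r_k},\qquad
u_k(x)=\frac{u(r_kx)}{r_k},\qquad
f_k(x)=r_kf(r_kx),\qquad
\delta_k=2\omega(2r_k).
\]
If $r_0$ is small enough, then $\delta_k\le1/2$, and $u_k\in S^*(\lambda,\Lambda,f_k)$ in $\Omega^k_2=\Omega^k\cap B_2$ is continuous up to the boundary. Moreover, \eqref{H} gives
\begin{equation}\label{Hk}
x_n\ge-\delta_k~\mbox{in}~\Omega^k_2,\quad
|u_k|\le\delta_k~\mbox{on}~(\partial\Omega^k)_2,\quad
\|f_k\|_{L^n(\Omega^k_2)}\le\delta_k.
\end{equation}
Every small $x\ne0$ satisfies $\eta r_k\le|x|<r_k$ for some $k$. So, in order to prove $u(x)=ax_n+o(|x|)$, it is enough to show that
\begin{equation}\label{goal}
\sup_{\Omega^k_1}|u_k-ax_n|\to0\quad\mbox{as}~k\to\infty.
\end{equation}

The next lemma is the core of both proofs. In it, $c\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda$ and $\rho$, and $\inf\emptyset=+\infty$.

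\begin{lemma}\label{key}
Under \eqref{H} there are numbers $a_k,\varepsilon_k\ge0$ such that
\begin{equation}\label{w}
w_k:=a_kx_n+\varepsilon_k-u_k\ge0\quad\mbox{in}~\Omega^k_2,
\end{equation}
and such that the quantities
\[
N_k=a_k+4\alpha\varepsilon_k,\qquad
\gamma_k=\min\Big(a_k,\ \inf_{\Omega^k\cap D}\frac{w_k}{x_n}\Big)
\]
satisfy
\begin{equation}\label{main}
N_{k+1}\le N_k-c(\varepsilon_k+\gamma_k)+C\delta_k(1+N_k).
\end{equation}
\end{lemma}

\begin{proof}
Start with $a_0=0$ and $\varepsilon_0=\sup_{\Omega^0_2}|u_0|$. Suppose that $a_k$ and $\varepsilon_k$ have been chosen, and drop the index $k$. Then $0\le\gamma\le a$ and
\[
u\le ax_n+\varepsilon~~\mbox{in}~\overline{\Omega_2},\qquad
u\le(a-\gamma)x_n+\varepsilon~~\mbox{in}~\Omega\cap D.
\]
In $G=\Omega_2\setminus D$ we compare $u$ with
\[
V(x)=ax_n+2\varepsilon\,\Phi(x)+\mu\gamma\,\Phi(-x).
\]
On $\bar G$ we have $x_n\ge-\delta\ge-1/2$ and $|x\pm e_n|\ge\rho$. Hence Lemma~\ref{bar} gives
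\[
\M(D^2V)\le0,\qquad \mu\Phi(x)\ge-x_n^-,\qquad \mu\Phi(-x)\ge-x_n^+\qquad\mbox{on}~\bar G.
\]
A point $x\in\partial G$ is of one of three kinds.
\begin{itemize}
\item If $x\in\partial B_2$, then $|x-e_n|\ge1$ and $|x+e_n|^2=5+2x_n\ge4$. Thus $\Phi(-x)\ge0$, $\Phi(x)\ge1/2$ and $V\ge ax_n+\varepsilon\ge u$.
\item If $x\in\Omega\cap\partial D$, then $|x+e_n|\ge3/2$. Thus $V\ge(a-\gamma)x_n+\varepsilon\ge u$.
\item If $x\in(\partial\Omega)_2$, then $u\le\delta$ and
\[
V\ge(a-\gamma)x_n^+-(a+2\varepsilon/\mu)x_n^-\ge-(a+2\varepsilon/\mu)\delta.
\]
\end{itemize}
Lemma~\ref{ABP}, applied to $u-V$, now yields $u\le V+C_1\delta(1+N)$ in $G$, with $C_1=C_1(n,\lambda,\Lambda,\rho)$.

Since $\Omega_{2\eta}\subset G$, Lemma~\ref{bar}(d) turns this into
\[
u\le a_{k+1}x_n+\eta\,\varepsilon_{k+1}\quad\mbox{in}~\Omega_{2\eta},
\]
where
\[
a_{k+1}=a+2\alpha\varepsilon-\alpha\mu\gamma,\qquad
\varepsilon_{k+1}=\frac{2\varepsilon+\mu\gamma}{8}+\frac{C_1}{\eta}\,\delta(1+N).
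\]
After rescaling by $\eta$, this is \eqref{w} for $k+1$. We have $a_{k+1}\ge0$ because $\alpha\mu\le1$ and $\gamma\le a$. Finally,
\[
N_{k+1}=N-\alpha\varepsilon-\frac{\alpha\mu}{2}\gamma+\frac{4\alpha C_1}{\eta}\,\delta(1+N),
\]
which gives \eqref{main} with $c=\alpha\mu/2$.
\end{proof}

\section{Proof of Theorem~\ref{corner}}\label{S3}

We begin with the special case $e_n\in K$. Choose $\rho$ so that $D\subset K$. For $r_0$ small, $\Omega^k\cap D$ is empty for all $k$. Hence $\gamma_k=a_k$ and $\varepsilon_k+\gamma_k\ge N_k/(4\alpha)$. Since $\delta_k\to0$, \eqref{main} gives
\[
N_{k+1}\le\Big(1-\frac{c}{8\alpha}\Big)N_k+C\delta_k\quad\mbox{for large}~k,
\]
and therefore $N_k\to0$. By \eqref{w}, $u_k\le N_k$ in $\Omega^k_1$. The same argument applies to $-u$, so \eqref{goal} holds with $a=0$.

A shear reduces the general case to this one. Pick $\xi\in K$ with $\xi_n=1$, and let
\[
Tx=x+x_n(\xi-e_n),\qquad m=\max(\|T\|,\|T^{-1}\|).
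\]
Then $(Tx)_n=x_n$, $\det T=1$ and $Te_n=\xi$. If $\lambda I\le A\le\Lambda I$, the eigenvalues of $T^{-1}A(T^{-1})^t$ lie in $[\lambda/m^2,m^2\Lambda]$. Consequently
\[
u\circ T\in S^*(\lambda/m^2,\,m^2\Lambda,\,f\circ T)\quad\mbox{in}~T^{-1}\Omega~\mbox{near}~0.
\]
Condition \eqref{H} holds for the new data with the modulus $m\,\omega(mr)$. The cone $T^{-1}K$ contains $e_n$ and does not meet $T^{-1}\Omega$ near $0$. The special case gives $u(Tx)=o(|x|)$, and so $u(x)=o(|x|)$.\qed

\section{Proof of Theorem~\ref{flat}}\label{S4}

Take $\rho=1/2$. We first show that the planes converge. This step does not use the interior condition.

\begin{lemma}\label{conv}
If $\omega$ is Dini, then $\varepsilon_k\to0$, $\gamma_k\to0$, and $a_k$ has a limit $a\in[0,\infty)$.
\end{lemma}

\begin{proof}
The Dini condition gives $\sum\delta_k<\infty$. By \eqref{main}, $1+N_{k+1}\le(1+C\delta_k)(1+N_k)$, so $C(1+N_k)\le C'$ for some $C'$ independent of $k$. By \eqref{main} again, the nonnegative numbers $M_k=N_k+C'\sum_{j\ge k}\delta_j$ satisfy
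\[
M_{k+1}\le M_k-c(\varepsilon_k+\gamma_k).
\]
Thus $M_k$ converges and $\varepsilon_k+\gamma_k\to0$. Hence $N_k$ and $a_k=N_k-4\alpha\varepsilon_k$ converge as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
Apply Lemmas~\ref{key} and~\ref{conv} to $u$ and to $-u$. We obtain nonnegative sequences $a_k\to a$, $b_k\to b$ and $\varepsilon_k,\tilde\varepsilon_k\to0$ with
\begin{equation}\label{two}
-b_kx_n-\tilde\varepsilon_k\le u_k\le a_kx_n+\varepsilon_k\quad\mbox{in}~\Omega^k_2.
\end{equation}
If $a=b=0$, this already gives \eqref{goal}. Otherwise, replacing $u$ by $-u$ if necessary, we may assume $a>0$. Then $\gamma_k<a_k$ for large $k$, and the definition of $\gamma_k$ shows that
\begin{equation}\label{touch}
\inf_{\Omega^k\cap D}w_k\le\tfrac32\gamma_k\to0.
\end{equation}

Fix $0<\theta<1/2$, and let
\[
E=\bar B_{3/2}\cap\{x_n\ge\theta\}\supset D,\qquad G=B_2\cap\{x_n>\theta/2\}.
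\]
By the interior $C^1$ condition, $G\subset\Omega^k$ for large $k$. In $G$ we then have $w_k\ge0$ and $w_k\in S^*(\lambda,\Lambda,f_k)$. So Lemma~\ref{Har}, together with \eqref{Hk} and \eqref{touch}, gives $\sup_Ew_k\to0$.

On $\Omega^k_1\setminus E$ we have $x_n<\theta$, and \eqref{two} gives
\[
w_k\le(a_k+b_k)\theta+\varepsilon_k+\tilde\varepsilon_k.
\]
Therefore
\[
\limsup_{k\to\infty}\,\sup_{\Omega^k_1}w_k\le(a+b)\theta.
\]
Since $\theta$ is arbitrary, $\sup_{\Omega^k_1}w_k\to0$. Finally, $|u_k-ax_n|\le w_k+|a_k-a|+\varepsilon_k$ in $\Omega^k_1$, which proves \eqref{goal}.
\end{proof}

\end{document}
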